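\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsthm,amssymb,amsmath,stmaryrd,xspace,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\LTL}{\textsf{LTL}\xspace}
\newcommand{\TEL}{\textsf{TEL}\xspace}
\newcommand{\THT}{\mathsf{THT}}
\newcommand{\CON}{\mathit{CON}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\R}{\mathbin{\mathsf{R}}}
\newcommand{\W}{\mathbin{\mathsf{W}}}
\newcommand{\Uo}{\mathsf{U}}
\newcommand{\Ro}{\mathsf{R}}
\newcommand{\HM}{\mathsf{H}}
\newcommand{\TM}{\mathsf{T}}
\newcommand{\PTIME}{\textsc{Ptime}\xspace}
\newcommand{\NP}{\textsc{NP}\xspace}
\newcommand{\PSPACE}{\textsc{Pspace}\xspace}
\newcommand{\NEXPTIME}{\textsc{Nexptime}\xspace}
\newcommand{\EXPSPACE}{\textsc{Expspace}\xspace}
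\newcommand{\dr}[1]{\llbracket #1\rrbracket}
\newcommand{\nm}[1]{\mathit{#1}}

\begin{document}

\title{\Large\textbf{On the complexity of Temporal Equilibrium Logic\\ without implication}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bozzelli and Pearce proved that the consistency problem of Temporal Equilibrium Logic (\TEL) is \EXPSPACE-hard. Their reductions use implication, and for formulas without implication or negation they left a gap between \PSPACE and \EXPSPACE. We show that this positive fragment is \EXPSPACE-complete. Hardness holds at temporal height two, and also, at unbounded height, with a single atomic proposition. We then classify the positive fragment for every set of modalities and every temporal height: the problem is in \PTIME, \NP-complete, \NEXPTIME-complete or \EXPSPACE-complete, and all four cases occur. Together with the earlier results, this determines the complexity of every fragment in the hierarchy of Bozzelli and Pearce. The same classification applies to the existence of minimal models of positive \LTL formulas.
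\end{abstract}

\section{Introduction}

Temporal Equilibrium Logic (\TEL)~\cite{CV07} gives a stable model semantics to arbitrary formulas of linear temporal logic (\LTL). It combines \LTL with equilibrium logic~\cite{Pearce06}, the logical foundation of Answer Set Programming; see~\cite{Survey} for a survey. Its basic decision problem is \emph{consistency}: does a given formula have an equilibrium model?

Cabalar and Demri~\cite{CD11} placed consistency in \EXPSPACE. Bozzelli and Pearce~\cite{BP15} proved the matching lower bound. They also studied the fragments $\THT^k_m(O)$ in which implications are nested at most $k$ times, modalities are nested at most $m$ times, and the modalities come from a set $O$. Their main theorem gives \EXPSPACE-hardness for $\THT^1_2(\F,\G)$, $\THT^2_2(\G)$ and $\THT^2_2(\Uo)$. The one fragment in their table without matching bounds is $\THT^0$, the \emph{positive} formulas, for which they proved \PSPACE-hardness.

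Positive formulas look harmless. They are monotone, their satisfiability can be decided by evaluating them on the word in which everything is true, and their equilibrium models are simply their minimal \LTL models. Yet over infinite words a minimal model need not exist, as $\F\G p$ shows.

\paragraph*{Our contribution}
First, we remove implication from the \EXPSPACE lower bound. Consistency is \EXPSPACE-hard for $\THT^0_2(\F,\Ro)$, $\THT^0_2(\Uo,\G)$ and $\THT^0_2(\Uo,\Ro)$. Neither height can be lowered further. In the first of these fragments, the hard formulas consist of a safety formula and one conjunct $\F\G\xi$, where $\xi$ is a conjunction of four propositions.

Second, we settle all the other positive fragments. In particular, implication cannot be removed from the bound for $\THT^1_2(\F,\G)$: the fragment $\THT^0(\F,\G)$ is \NP-complete. Adding the next modality makes it \NEXPTIME-complete. All remaining positive fragments are either \EXPSPACE-complete or in \PTIME. This completes the classification of the hierarchy (Table~\ref{table}).

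Third, we show that when the next modality is available and the temporal height is unbounded, a single atomic proposition suffices for these lower bounds. Thus deciding whether a negation-free \LTL formula in one variable has a minimal model is \EXPSPACE-complete.

\paragraph*{Related work}
The closest work is~\cite{BP15}, and we take two ideas from it. One is to let minimisation search for an error in the code of a computation. The other is to discard ill-formed words through a disjunct that has no minimal model; Lemma~\ref{lem:exclude} is a variant of this device. The \EXPSPACE reductions of~\cite{BP15} let a smaller interpretation label whole segments of the word, and use implications to control the labelling. For a positive formula, minimality only tests the deletion of one proposition at one position, so a different reduction is needed.

Comparing a distinguished position bit by bit with other positions is a known source of \EXPSPACE-hardness, for instance in \LTL with forgettable past~\cite{LMS02}. Our upper bounds use the subsequence argument of Sistla and Clarke~\cite{SC85}. Restrictions on temporal height and on the number of propositions were studied for \LTL by Demri and Schnoebelen~\cite{DS02}.

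Later work on \TEL treats expressiveness~\cite{BP16}, progression~\cite{ES24}, model checking~\cite{Barreca25}, and a \PSPACE fragment over finite traces~\cite{Simkus}. The expressiveness of positive \LTL over finite words is studied in~\cite{KM24}. We know of no earlier improvement of the bounds of~\cite{CD11,BP15} for $\THT^0$.

\section{Temporal Equilibrium Logic}

We use the notation of~\cite{BP15}. For integers $i,j$, we write $[i,j]$ for $\{i,\dots,j\}$.

\paragraph*{Syntax and semantics}
Formulas over a finite set $P$ of propositions are built from $P$ and $\bot$ using $\wedge$, $\vee$, $\rightarrow$ and the modalities $\X$ (next), $\F$ (eventually), $\G$ (always), $\Uo$ (until) and $\Ro$ (release). We write $\neg\varphi$ for $\varphi\rightarrow\bot$. The size $|\varphi|$ is the number of distinct subformulas; our lower bounds also hold when size means length. The \emph{temporal height} and the \emph{implication height} are the nesting depths of the modalities and of $\rightarrow$. The modalities $\F$ and $\G$ do not contribute to the implication height.

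A \emph{word} is an infinite sequence $\TM$ of subsets of $P$. We write $\TM,i\models\varphi$ for the usual \LTL satisfaction relation. A \emph{model} of $\varphi$ is a word with $\TM,0\models\varphi$. We shall use $\G\xi\equiv\bot\R\xi$ and the \emph{weak until}
\begin{equation}\label{eq:W}
\xi\W\eta\;:=\;\eta\R(\xi\vee\eta)\;\equiv\;\G\xi\vee(\xi\U\eta).
\end{equation}
We write $\HM\sqsubseteq\TM$ if $\HM(i)\subseteq\TM(i)$ for all $i$, and $\HM\sqsubset\TM$ if moreover $\HM\neq\TM$. \emph{Minimal} models are minimal for this order.

The logic $\THT$ (Temporal Here-and-There) interprets formulas on pairs $(\HM,\TM)$ with $\HM\sqsubseteq\TM$. Propositions are read from $\HM$. An implication holds at a position if it holds there materially in both $(\HM,\TM)$ and $(\TM,\TM)$. The other clauses are those of \LTL. An \emph{equilibrium model} of $\varphi$ is a pair $(\TM,\TM)$ satisfying $\varphi$ such that no pair $(\HM,\TM)$ with $\HM\sqsubset\TM$ satisfies $\varphi$. A formula is \emph{consistent} if it has an equilibrium model.

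\subsection{\textbf{Summary of the results}}

The fragment $\THT^k_m(O)$ consists of the formulas with implication height at most $k$, temporal height at most $m$, and modalities in $O$. An omitted parameter is unrestricted. The consistency problem for a fragment $\mathcal L$ is denoted by $\CON(\mathcal L)$. We call $O$ \emph{mixed} if it meets both $\{\F,\Uo\}$ and $\{\G,\Ro\}$.

\begin{theorem}\label{thm:main}
Let $2\le m\le\infty$. Then $\CON(\THT^0_m(O))$ is
\begin{enumerate}
\item in \PTIME if $O$ is not mixed;
\item \NP-complete if $O=\{\F,\G\}$;
\item \NEXPTIME-complete if $O=\{\X,\F,\G\}$;
\item \EXPSPACE-complete for every other mixed $O$.
\end{enumerate}
If $m=\infty$ and $\X\in O$, the lower bounds hold for formulas with one proposition. For $m\le1$ the problem is in \PTIME.
\end{theorem}

\begin{table}[!t]
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{4pt}
\caption{Complexity of $\CON(\THT^k_m(O))$. Every entry other than \PTIME is a completeness result.}
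\label{table}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & $k=0$ & $k=1$ & $k\ge2$\\
\hline\hline
\multicolumn{4}{|c|}{$m\ge 2$}\\
\hline
$O\subseteq\{\X,\F\}$ & \PTIME & \NP & $\Sigma^p_2$\\
$O=\{\G\}$ & \PTIME & \NP & \EXPSPACE\\
other unmixed $O$ & \PTIME & \PSPACE & \EXPSPACE\\
$O=\{\F,\G\}$ & \NP & \EXPSPACE & \EXPSPACE\\
$O=\{\X,\F,\G\}$ & \NEXPTIME & \EXPSPACE & \EXPSPACE\\
other mixed $O$ & \EXPSPACE & \EXPSPACE & \EXPSPACE\\
\hline\hline
\multicolumn{4}{|c|}{$m=1$}\\
\hline
$O\subseteq\{\X,\F\}$ & \PTIME & \NP & $\Sigma^p_2$\\
$O\subseteq\{\X,\G\}$ & \PTIME & \NP & $\Sigma^p_2$\\
other $O$ & \PTIME & \NP & \NEXPTIME\\
\hline\hline
$m=0$ & \PTIME & \NP & $\Sigma^p_2$\\
\hline
\end{tabular}
\end{table}

Theorem~\ref{thm:main} gives the column $k=0$ of Table~\ref{table}. The other two columns are essentially due to~\cite{BP15}, and we derive them in the Appendix. We use the following published results, numbered as in the arXiv version of~\cite{BP15}.

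\begin{proposition}[\cite{CD11,BP15}]\label{prop:known}
\mbox{}
\begin{enumerate}
\item $\CON(\THT)$ is in \EXPSPACE~\cite{CD11}.
\item A formula of $\THT^1(\X,\G,\Ro)$ or of $\THT^1_1$ is consistent iff it has a model \cite[Theorem~IV.4]{BP15}.
\item A formula of $\THT^1(\X,\F,\Uo)$ is consistent iff it has a model that is empty from some position on \cite[Lemmata~IV.2 and~IV.3]{BP15}.
\end{enumerate}
\end{proposition}

\subsection{\textbf{Minimal models of positive formulas}}

A formula is \emph{positive} if it belongs to $\THT^0$. Positive formulas are monotone with respect to $\sqsubseteq$. A pair $(\HM,\TM)$ satisfies a positive formula iff $\HM$ is a model of it. Hence, as observed in~\cite{BP15}, a positive formula is consistent iff it has a minimal model.

An \emph{occurrence} in $\TM$ is a pair $(i,p)$ with $p\in\TM(i)$. We write $\TM-(i,p)$ for the word obtained by deleting it. If $\TM$ is a model of $\varphi$, the occurrence is \emph{spare} (for $\varphi$) when $\TM-(i,p)$ is still a model, and \emph{critical} otherwise.

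\begin{lemma}\label{lem:critical}
Let $\TM$ be a model of a positive formula $\varphi$. Then $\TM$ is minimal iff all its occurrences are critical. If only finitely many are spare, then $\varphi$ has a minimal model.
\end{lemma}
\begin{IEEEproof}
By monotonicity, every model $\HM\sqsubseteq\TM$ contains all the critical occurrences of $\TM$. This gives the first claim. It also shows that, in the second, there are only finitely many models below $\TM$, and so one of them is minimal.
\end{IEEEproof}

If a positive formula over $\X,\F,\Uo$ holds in a word, then it still holds after all sufficiently late positions have been emptied. This \emph{finite witness property} follows by induction on the formula. It lets us impose some negative conditions on minimal models.

\begin{lemma}[Exclusion]\label{lem:exclude}
Let $\chi$, $\rho$ and $\beta$ be positive formulas. Assume that $\chi$ implies $\rho$, that every model of $\rho$ has infinitely many occurrences that are spare for $\rho$, and that $\beta$ has no modalities other than $\X$ and $\F$. Then the minimal models of $\chi\vee(\beta\wedge\rho)$ are the minimal models of $\chi$ that falsify $\beta$.
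\end{lemma}
\begin{IEEEproof}
A model of the disjunction always satisfies $\rho$. If it also satisfies $\beta$, then deleting a sufficiently late occurrence that is spare for $\rho$ preserves $\beta\wedge\rho$, so the model is not minimal. If a word falsifies $\beta$, then so does every word below it, and on all these words the disjunction is equivalent to $\chi$.
\end{IEEEproof}

The assumption on $\rho$ holds, for example, for $\rho=\F\G p$.

\paragraph*{Encoding Boolean data}
We represent a Boolean variable $z$ by two propositions $z^0$ and $z^1$. For a given set of variables, put
\[
\nm{some}=\bigwedge_z(z^0\vee z^1),\qquad \nm{clash}=\bigvee_z(z^0\wedge z^1).
\]
A position is \emph{clean} if it satisfies $\nm{some}$ and falsifies $\nm{clash}$. It then defines a valuation of the variables. Given a Boolean formula $\theta$, we obtain the positive formula $\dr{\theta}$ by putting $\theta$ in negation normal form and replacing $z$ by $z^1$ and $\neg z$ by $z^0$. At a clean position, $\dr\theta$ holds iff the valuation satisfies $\theta$. We may let $\theta$ refer to the value of $z$ at the next position, using $\X z^1$ and $\X z^0$. Comparisons of binary numbers, and addition of a constant, are expressed by Boolean formulas of polynomial length.

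\section{Intractable fragments}

\subsection{\textbf{\EXPSPACE-complete fragments}}

Every mixed set other than $\{\F,\G\}$ and $\{\X,\F,\G\}$ contains $\{\F,\Ro\}$, $\{\Uo,\G\}$ or $\{\Uo,\Ro\}$. Item~4 of Theorem~\ref{thm:main} therefore follows from Proposition~\ref{prop:known}(1) and the next result.

\begin{theorem}\label{thm:expspace}
Consistency is \EXPSPACE-hard for each of $\THT^0_2(\F,\Ro)$, $\THT^0_2(\Uo,\G)$ and $\THT^0_2(\Uo,\Ro)$.
\end{theorem}

Fix a deterministic one-tape Turing machine $M$ that decides an \EXPSPACE-complete language in exponential space. For a given input, choose a polynomially bounded $n$ such that $M$ uses fewer than $2^n$ cells. We write the configurations $C_0,C_1,\dots$ in the usual way as words over a fixed alphabet $\Gamma$, with cells indexed modulo $2^n$. A halting configuration repeats forever. There is a fixed function $\delta$ such that
\[
C_{t+1}(c)=\delta\bigl(C_t(c-1),C_t(c),C_t(c+1)\bigr),
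\]
and $M$ accepts iff some $C_t$ contains an accepting symbol.

\paragraph*{Encoding of computations}
A \emph{fact} is a pair $(c,\gamma)$ of a cell and a symbol, written with $\ell=n+O(1)$ bits. Let $S_t$ be the set of facts $(c,C_t(c))$. The Boolean variables of the reduction describe a \emph{phase} $\nm{ph}\in[0,3]$ and four $\ell$-bit strings $r_0,r_1,r_2,r_3$. The $j$-th bit of $r_g$ is the variable $r_{g,j}$. We regard $r_0$ as a fact and $r_1,r_2,r_3$ as its premises. The following conditions have Boolean formulas of polynomial length:
\begin{itemize}
\item $\nm{init}$: $r_0\in S_0$;
\item $\nm{step}$: for some $c,\gamma_1,\gamma_2,\gamma_3$, we have $r_1=(c-1,\gamma_1)$, $r_2=(c,\gamma_2)$, $r_3=(c+1,\gamma_3)$ and $r_0=(c,\delta(\gamma_1,\gamma_2,\gamma_3))$;
\item $\nm{acc}$: the symbol of $r_0$ is accepting.
\end{itemize}
There are four further propositions $\mu_0,\dots,\mu_3$, called \emph{marks}.

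The intended model repeats an accepting computation forever, listing each $S_t$ in a block of constant phase. Phase~$0$ is used for $S_0$. The later blocks cycle through the phases $1,2,3$. Accordingly, put $0^+=1$, $1^+=2$, $2^+=3$, $3^+=1$, and
\[
\nm{at}_\kappa=\dr{\nm{ph}=\kappa},\qquad
\nm{out}_\kappa=\dr{\nm{ph}\notin\{\kappa,\kappa^+\}}.
\]
Let $\nm{next}_\kappa=\nm{at}_{\kappa^+}$ for $\kappa\ne3$, and let $\nm{next}_3=\nm{at}_1\vee\nm{at}_0$.

\paragraph*{Reduction}
We arrange that, for $g\in[1,3]$, the mark $\mu_g$ at a position of nonzero phase is critical exactly when the $g$-th premise there is listed in the preceding block. Define
\begin{align*}
\nm{shape}={}&\nm{some}\wedge\bigvee_{\kappa\in[0,3]}\bigl(\nm{at}_\kappa\wedge(\nm{at}_\kappa\W\nm{next}_\kappa)\bigr)\\
&{}\wedge\Bigl(\bigl(\nm{at}_0\wedge\dr{\nm{init}}\wedge\mu_1\wedge\mu_2\wedge\mu_3\bigr)\\
&\qquad{}\vee\dr{\nm{ph}\ne0\wedge\nm{step}}\Bigr),\\
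\nm{err}={}&\nm{clash}\vee\G\dr{\neg\nm{acc}}\vee\bigvee_{\kappa\in[0,3]}\G\dr{\nm{ph}\ne\kappa},\\
\nm{diff}_g={}&\bigvee_{\kappa\in[0,3]}\ \bigvee_{j\in[1,\ell]}\ \bigvee_{b\in\{0,1\}}\Bigl(\nm{at}_\kappa\wedge r_{0,j}^{\,b}\\
&\qquad{}\wedge\bigl((\nm{at}_\kappa\vee\mu_g\vee r_{g,j}^{1-b})\W\nm{out}_\kappa\bigr)\Bigr).
\end{align*}
Informally, $\nm{diff}_g$ says that the current fact differs, in one common bit, from the $g$-th premise of every position of the next block that lacks $\mu_g$. The formula of the reduction is
\[
\varphi=\F\G\bigwedge_{g=0}^3\mu_g\;\wedge\;
\G\Bigl(\nm{shape}\wedge(\mu_0\vee\nm{err})\wedge\bigwedge_{g=1}^3\nm{diff}_g\Bigr).
\]

\begin{lemma}\label{lem:complete}
If $M$ accepts, then $\varphi$ has a minimal model.
\end{lemma}
\begin{IEEEproof}
Choose $h\ge1$ such that $C_{3h}$ is accepting. For $t\in[0,3h]$, form a block of $2^n$ clean positions whose strings $r_0$ list $S_t$. For $t\ge1$, give each fact its three premises from $S_{t-1}$; for $t=0$, the premises are arbitrary. Give the blocks the phases $0,1,2,3,\dots,1,2,3$, and put all four marks at every position. Let $\TM$ repeat this sequence of blocks forever.

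The formula $\nm{shape}$ holds everywhere. So does each $\nm{diff}_g$, since $\mu_g$ holds everywhere. Thus $\TM$ is a model, and we check that its occurrences are critical.

Deleting a proposition $z^b$ falsifies $\nm{some}$. Deleting $\mu_0$ falsifies $\mu_0\vee\nm{err}$, because $\nm{err}$ is false everywhere. Deleting $\mu_g$, $g\ge1$, at a position of phase $0$ falsifies $\nm{shape}$.

It remains to delete $\mu_g$, $g\ge1$, at a position $y$ of nonzero phase. The preceding block, say of phase $\kappa$, contains a position $x$ with $r_0(x)=r_g(y)$. A disjunct of $\nm{diff}_g$ can hold at $x$ only if it uses this $\kappa$ and $b=r_{0,j}(x)$. The formula $\nm{out}_\kappa$ is false throughout $[x,y]$. After the deletion, $\nm{at}_\kappa$, $\mu_g$ and $r_{g,j}^{1-b}$ are all false at $y$. Hence $\nm{diff}_g$ fails at $x$.
\end{IEEEproof}

\begin{lemma}\label{lem:sound}
If $\varphi$ has a minimal model, then $M$ accepts.
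\end{lemma}
\begin{IEEEproof}
Let $\TM$ be a minimal model, and choose $N$ such that all four marks hold at every position from $N$ on. We make no assumption about the earlier positions.

If $\nm{err}$ held at some $i\ge N$, then $(i,\mu_0)$ would be spare. So $\nm{err}$ is false from $N$ on. It follows that all positions from $N$ on are clean, that every phase occurs infinitely often, and that $\nm{acc}$ holds infinitely often.

Split the positions from $N$ on into maximal intervals of constant phase, called \emph{blocks}. Each block is finite. By $\nm{shape}$, a block of phase $\kappa$ is followed by one of phase $\kappa^+$, or possibly by one of phase $0$ if $\kappa=3$. Choose a block $B_0$ of phase $0$ such that all four phases occur between $N$ and the start of $B_0$. Let $B_1,B_2,\dots$ be the blocks after it.

\smallskip\noindent\emph{Claim:} if $B_t$ has nonzero phase, $y\in B_t$ and $g\in[1,3]$, then $r_g(y)=r_0(x)$ for some $x\in B_{t-1}$.

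\smallskip\noindent\emph{Proof of the claim:} suppose otherwise, and let $\HM=\TM-(y,\mu_g)$. We show that $\HM$ is a model, contradicting minimality. The first conjunct of $\varphi$ still holds. So does $\nm{shape}$ at $y$, since the phase of $y$ is nonzero. It remains to check $\nm{diff}_g$ at each position $x$.

First let $x\in B_{t-1}$, and let $\kappa$ be its phase. Since $r_0(x)\ne r_g(y)$, there are $j$ and $b$ with $r_{0,j}(x)=b$ and $r_{g,j}(y)=1-b$. In $\HM$, every position from $x$ on satisfies $\mu_g\vee r_{g,j}^{1-b}$. So the disjunct indexed by $(\kappa,j,b)$ holds at $x$.

Now let $x\notin B_{t-1}$, and take a disjunct $(\kappa,j,b)$ that holds at $x$ in $\TM$. The deletion can falsify it only if
\begin{itemize}
\item $x\le y$ and $\nm{out}_\kappa$ is false throughout $[x,y]$, and
\item the phase of $y$ is not $\kappa$.
\end{itemize}
If $x<N$, the first condition fails by the choice of $B_0$. If $x\ge N$, then $x$ has phase $\kappa$. By the order of the phases, the two conditions then force $y$ to lie in the block immediately after that of $x$. This is impossible, as $x\notin B_{t-1}$. The claim follows.

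\smallskip
Let $h(t)$ be the least $h\ge0$ such that $B_{t-h}$ has phase $0$. We show by induction on $t$ that $r_0(y)\in S_{h(t)}$ for all $y\in B_t$. If $h(t)=0$, this is $\nm{init}$. Otherwise, the claim and the induction hypothesis put all three premises of $y$ in $S_{h(t)-1}$, and $\nm{step}$ gives the result. Some block $B_t$ contains a position satisfying $\nm{acc}$, so $M$ accepts.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:expspace}]
The formula $\varphi$ is positive, has temporal height two, and is constructed in polynomial time. By Lemmata~\ref{lem:complete} and~\ref{lem:sound}, it is consistent iff $M$ accepts.

Expressing $\mathsf W$ and $\G$ by $\Ro$ puts $\varphi$ in $\THT^0_2(\F,\Ro)$. For $\THT^0_2(\Uo,\G)$, express $\mathsf W$ by the right-hand side of~\eqref{eq:W}, and replace the first conjunct by $\nm{some}\U\G\bigwedge_g\mu_g$. The models do not change, since the second conjunct makes $\nm{some}$ true everywhere. Finally, expressing $\G$ by $\Ro$ in this formula gives one in $\THT^0_2(\Uo,\Ro)$.
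\end{IEEEproof}

\subsection{\textbf{The fragment $\THT^0(\X,\F,\G)$}}

\subsubsection{Lower bound}

\begin{theorem}\label{thm:nexp-lower}
$\CON(\THT^0_2(\X,\F,\G))$ is \NEXPTIME-hard.
\end{theorem}

We reduce from the following \NEXPTIME-complete problem~\cite{Boas97}, which is also used in~\cite{BP15}. An instance consists of a set $\nm{Col}$ of colours, a set $\Delta\subseteq\nm{Col}^4$ of dominoes, two dominoes $D_{\nm{init}}$ and $D_{\nm{final}}$, and a number $n\ge1$ in unary. Put $K=2^n$, and give the cell in row $i$ and column $j$ of the $K\times K$ grid the address $iK+j$. The question is whether there is a \emph{tiling}, that is, a map $f:[0,K^2-1]\to\Delta$ such that
\begin{enumerate}
\item[(a)] $f(0)=D_{\nm{init}}$ and $f(K^2-1)=D_{\nm{final}}$;
\item[(b)] $f(r)_{\nm{right}}=f(r+1)_{\nm{left}}$ whenever $r\bmod K\ne K-1$;
\item[(c)] $f(r-K)_{\nm{up}}=f(r)_{\nm{down}}$ whenever $r\ge K$.
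\end{enumerate}

\paragraph*{Encoding of tilings}
The Boolean variables describe two addresses $a$ and $a'$, a domino $D$, and a flag $s$. There is one mark $\mu$. The address $a$ cycles through the grid forever, and $s$ holds during the first round only. The first round fixes the tiling, and the marks of the later rounds test condition~(c).

Let $\theta$ be a Boolean formula of polynomial length, referring to the current and the next position, which says that
\begin{itemize}
\item $D\in\Delta$ and $a'=(a+K)\bmod K^2$;
\item the next value of $a$ is $(a+1)\bmod K^2$;
\item the next value of $s$ is true iff $s$ is true and $a\ne K^2-1$;
\item $D=D_{\nm{init}}$ if $a=0$, and $D=D_{\nm{final}}$ if $a=K^2-1$;
\item if $a\bmod K\ne K-1$, then $D_{\nm{right}}$ is the left colour of the next domino.
\end{itemize}
Put $\nm{grid}=\dr{s\wedge a=0}\wedge\G(\nm{some}\wedge\dr\theta)$. In a model of $\nm{grid}$ whose positions are all clean, position $x$ has address $x\bmod K^2$, and $s$ is true there iff $x<K^2$. The dominoes at the first $K^2$ positions define a map $f$ satisfying (a) and (b).

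\paragraph*{Reduction}
For $g\in\{a,a'\}$ and $c\in\nm{Col}$, put
\begin{align*}
\nm{diff}(g)={}&\bigvee_{j\in[1,2n]}\ \bigvee_{b\in\{0,1\}}\bigl(g_j^{\,b}\wedge\G(\mu\vee a_j^{1-b})\bigr),\\
\nm{vert}_c={}&\G\bigl(\dr{\neg s\vee D_{\nm{up}}\ne c}\vee\nm{diff}(a')\bigr)\\
&{}\vee\G\bigl(\dr{\neg s\vee D_{\nm{down}}\ne c}\vee\nm{diff}(a)\bigr),\\
\chi={}&\nm{grid}\wedge\G\bigl(\mu\vee\dr{\neg s\wedge a\ge K}\bigr)\\
&{}\wedge\F\G\mu\wedge\bigwedge_{c\in\nm{Col}}\nm{vert}_c .
\end{align*}

\begin{lemma}\label{lem:vert}
Let $\TM$ be a model of $\nm{grid}$ in which every position is clean and contains $\mu$. Then $\TM$ is a model of $\chi$. It is a minimal model of $\chi$ iff the map $f$ it defines satisfies (c).
\end{lemma}
\begin{IEEEproof}
Both formulas $\nm{diff}(g)$ hold everywhere in $\TM$, so $\TM$ is a model of $\chi$. The occurrences of the propositions $z^b$ are critical because of $\nm{some}$. The marks in the first round, and those at addresses below $K$, are critical because of the second conjunct of $\chi$.

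Consider any other mark, at a position $y\ge K^2$ with address $r\ge K$. Deleting it preserves all conjuncts of $\chi$ except possibly the formulas $\nm{vert}_c$. In $\TM-(y,\mu)$, the formula $\nm{diff}(g)$ holds at a position $x<K^2$ iff $g(x)\ne r$. Among these positions, only $r-K$ has $a'=r$, and only $r$ has $a=r$. So $\nm{vert}_c$ fails iff $f(r-K)_{\nm{up}}=c=f(r)_{\nm{down}}$. Hence $(y,\mu)$ is critical iff (c) holds for $r$. Every $r\ge K$ arises in this way.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:nexp-lower}]
Let $\varphi=\chi\vee(\F\,\nm{clash}\wedge\F\G\mu)$. This formula belongs to $\THT^0_2(\X,\F,\G)$ and is constructed in polynomial time. By Lemma~\ref{lem:exclude}, its minimal models are the minimal models of $\chi$ in which all positions are clean. Given a tiling, we repeat it in every round and put $\mu$ everywhere. By Lemma~\ref{lem:vert}, this yields such a model.

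Conversely, let $\TM$ be such a model. By Lemma~\ref{lem:vert}, it suffices to show that $\mu$ holds everywhere. Suppose that $\mu\notin\TM(i)$. Then $i\ge K^2$, and the address of $i$ is at least $K$. Since $\F\G\mu$ holds, some position $i'>i$ has the same address and contains $\mu$. If $\G(\mu\vee a_j^b)$ holds at a position $x<K^2$, then $a_j^b$ holds at $i$, and hence at $i'$. Deleting $(i',\mu)$ therefore preserves $\nm{diff}(a)$ and $\nm{diff}(a')$ in the first round, and so preserves every $\nm{vert}_c$. It also preserves the other conjuncts of $\chi$. This contradicts minimality.
\end{IEEEproof}

\subsubsection{Upper bound}

Fix $\varphi\in\THT^0(\X,\F,\G)$. Let $P$ be its set of propositions, let $d$ be the nesting depth of $\X$ in $\varphi$, and put $B=2^{2d|P|}$. We prove the following small-certificate property, which we use again in Section~\ref{sec:tractable}.

\begin{proposition}\label{prop:lasso}
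There is a polynomial $\pi$, independent of $\varphi$, such that $\varphi$ is consistent iff it has a model $uv^\omega$ with the following properties:
\begin{itemize}
\item $u$ and $v$ are nonempty, and $|uv|\le B^2\pi(|\varphi|)$;
\item all occurrences at positions in $[\,|u|+d,\ |uv|+d-1\,]$ are critical.
\end{itemize}
\end{proposition}

The modality $\X$ commutes with $\wedge$, $\vee$, $\F$ and $\G$. Pushing it inwards gives a positive formula $\hat\varphi$ with modalities $\F$ and $\G$ only, over the \emph{shifted propositions} $\X^hp$ with $h\le d$. We treat these as new propositions. The \emph{window word} of $\TM$ is given by
\[
\hat\TM(x)=\{\X^hp\mid h\in[0,d],\ p\in\TM(x+h)\}.
\]
Then $\TM$ is a model of $\varphi$ iff $\hat\TM$ is a model of $\hat\varphi$. Below, subformulas are those of $\hat\varphi$. Let $e\le(d+1)|\varphi|$ be the number of \emph{temporal} subformulas, that is, those of the form $\F\xi$ or $\G\xi$.

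For a word $Y$ over the shifted propositions, the \emph{type} $\tau_Y(x)$ is the set of temporal subformulas true at $x$. We have $\F\xi\equiv\xi\vee\X\F\xi$ and $\G\xi\equiv\xi\wedge\X\G\xi$. Hence the set of all subformulas true at $x$ is a monotone function of $Y(x)$ and $\tau_Y(x+1)$. Each temporal subformula changes its value at most once along $Y$. We say that $Y$ is \emph{settled from $N$} if its type is constant from position $N$ on.

The \emph{context} of $x$ in $\TM$ is the factor $\TM(x)\cdots\TM(x+2d)$. Deleting $(x+d,p)$ changes the window word only on $[x,x+d]$. The new letters there depend only on $p$ and the context of $x$.

\begin{lemma}\label{lem:later}
Let $\TM$ be a model of $\varphi$ such that $\hat\TM$ is settled from $N\ge1$. Suppose that $N\le x<x'$ and that $x$ and $x'$ have the same context. If $(x+d,p)$ is critical, then so is $(x'+d,p)$.
\end{lemma}
\begin{IEEEproof}
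Let $Y$ and $Y'$ be the window words of $\TM-(x+d,p)$ and $\TM-(x'+d,p)$. Let $\tau$ be the type of $\hat\TM$ from $N$ on. We have $\tau_Y(x+d+1)=\tau=\tau_{Y'}(x'+d+1)$. The letters of $Y$ on $[x,x+d]$ are those of $Y'$ on $[x',x'+d]$. Therefore $\tau_Y(x)=\tau_{Y'}(x')$.

Next, $\tau_{Y'}(x)\subseteq\tau_{Y'}(x')$. Indeed, a formula $\G\xi$ that is true at $x$ is true at $x'$. A formula $\F\xi$ that is true in $Y'$ at $x$ belongs to $\tau$ by monotonicity. So it is true in $Y'$ at $x'+d+1$, and hence at $x'$.

Thus $\tau_{Y'}(x)\subseteq\tau_Y(x)$. The words $Y$ and $Y'$ agree on $[0,x-1]$. Going backwards, we see that every subformula true at position $0$ in $Y'$ is true there in $Y$. Since $Y$ falsifies $\hat\varphi$, so does $Y'$.
\end{IEEEproof}

A \emph{witness} in $Y$ for $\F\xi$ is a position where $\xi$ is true, and a witness for $\G\xi$ is a position where $\xi$ is false. If a temporal subformula has a last witness, we call that position a \emph{hinge} of $Y$. There are at most $e$ hinges. For $I=\{i_0<i_1<\cdots\}$, let $Y|_I$ be the word $Y(i_0)Y(i_1)\cdots$. The following argument comes from~\cite{SC85}.

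\begin{lemma}\label{lem:subseq}
Suppose that the infinite set $I$ contains all hinges of $Y$, and infinitely many witnesses for each temporal subformula that has infinitely many. Then $Y|_I,t\models\xi$ iff $Y,i_t\models\xi$, for all $t$ and all subformulas $\xi$.
\end{lemma}
\begin{IEEEproof}
By induction on $\xi$. The temporal cases hold because a subformula with a witness at or after $i_t$ has such a witness in $I$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:lasso}]
Suppose first that $uv^\omega$ is as stated. The types of its window word are periodic from $|u|$ on and eventually constant, so the window word is settled from $|u|$. By Lemma~\ref{lem:later}, all occurrences at positions from $|u|+d$ on are critical. By Lemma~\ref{lem:critical}, $\varphi$ is consistent.

Conversely, let $\TM$ be a minimal model. Choose $N\ge1$ such that $\hat\TM$ is settled from $N$ and the context of every position from $N$ on occurs infinitely often. From $N$ on, the truth value of each subformula depends only on the context.

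A \emph{walk} is an increasing sequence $i_0<i_1<\cdots$ of positions in which the last $2d$ letters of the context of $i_t$ are the first $2d$ letters of the context of $i_{t+1}$. If $I$ is an infinite walk, then the context of $t$ in $\TM|_I$ is the context of $i_t$ in $\TM$. In particular, the window word of $\TM|_I$ is $\hat\TM|_I$.

Any two positions $x<y$ are joined by a walk with at most $B$ steps. To see this, note that $x,x+1,\dots,y$ is a walk. In a shortest walk from $x$ to $y$, no two steps use the same overlap of $2d$ letters, since otherwise we could shorten the walk.

\emph{The period.} Choose positions $N\le z_0<\dots<z_{e+1}$ such that $z_0$ and $z_{e+1}$ have the same context, and such that $z_1,\dots,z_e$ include a witness for each temporal subformula with infinitely many witnesses in $\hat\TM$. Join consecutive ones by walks of at most $B$ steps. Let $V$ be the resulting sequence of contexts, with the last one omitted. Then $1\le|V|\le(e+1)B$.

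\emph{The prefix.} For each context $w$ in $V$, choose a position $x_w\ge N$ with that context. For $p\in\TM(x_w+d)$, let $Y_{w,p}$ be the window word of $\TM-(x_w+d,p)$. It falsifies $\hat\varphi$, since $\TM$ is minimal. Let $J$ consist of $0$, $N$, all the intervals $[x_w,x_w+d]$, and the hinges of $\hat\TM$ and of all the words $Y_{w,p}$. Then
\[
|J|\le 2+e+(e+1)B\,(d+1+e|P|).
\]
Choose $y>\max J$ whose context is the first one of $V$. Join consecutive elements of $J\cup\{y\}$ by walks of at most $B$ steps. Starting at $y$, continue with increasing positions whose contexts spell $V^\omega$. This is possible because each context in $V$ occurs infinitely often. We obtain an infinite walk $I$. The word $\TM'=\TM|_I$ has the form $uv^\omega$, where $u$ comes from the positions before $y$. Here $1\le|u|\le B|J|$ and $|v|=|V|$, which gives the required bound on the length.

\emph{Correctness.} By the choice of $V$ and $J$, Lemma~\ref{lem:subseq} applies to $\hat\TM$ and $I$. So $\TM'$ is a model, and its window word is settled from the index $N'\ge1$ of $N$ in $I$.

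Let $t_w$ be the index of $x_w$ in $I$. The positions $x_w,\dots,x_w+d$ have consecutive indices, so the window word of $\TM'-(t_w+d,p)$ is $Y_{w,p}|_I$. Lemma~\ref{lem:subseq} also applies to $Y_{w,p}$ and $I$, because $I$ contains the hinges of $Y_{w,p}$ and this word agrees with $\hat\TM$ from some position on. Hence $(t_w+d,p)$ is critical in $\TM'$.

Finally, each $t\ge|u|$ has some context $w$ from $V$, and $N'\le t_w<t$. By Lemma~\ref{lem:later}, every occurrence at position $t+d$ is critical in $\TM'$.
\end{IEEEproof}

\begin{theorem}\label{thm:upper}
$\CON(\THT^0(\X,\F,\G))$ is in \NEXPTIME, and $\CON(\THT^0(\F,\G))$ is in \NP.
\end{theorem}
\begin{IEEEproof}
Guess $u$ and $v$ as in Proposition~\ref{prop:lasso}. To verify the guess, evaluate $\varphi$ on $uv^\omega$ and on at most $|v||P|$ words obtained by one deletion. Each is ultimately periodic, with prefix and period of length $O(|uv|+d)$. The verification thus takes time polynomial in $|uv|$ and $|\varphi|$. In general $B\le2^{2|\varphi|^2}$, and $B=1$ if $\X$ does not occur.
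\end{IEEEproof}

Theorems~\ref{thm:nexp-lower} and~\ref{thm:upper} prove item~3 of Theorem~\ref{thm:main}.

\section{Tractable fragments}\label{sec:tractable}

As in~\cite{BP15}, this heading covers the fragments whose consistency problem is in \PSPACE.

\subsection{\textbf{The fragment $\THT^0(\F,\G)$}}

\begin{theorem}\label{thm:np}
$\CON(\THT^0_m(\F,\G))$ is \NP-complete for $2\le m\le\infty$.
\end{theorem}
\begin{IEEEproof}
The upper bound is in Theorem~\ref{thm:upper}. For the lower bound, let $\theta$ be a Boolean formula, and put
\[
\chi=\nm{some}\wedge\dr\theta\wedge\G\mu,\qquad
\varphi=\chi\vee(\nm{clash}\wedge\F\G\mu).
\]
By Lemma~\ref{lem:exclude}, $\varphi$ is consistent iff $\chi$ has a minimal model whose first position is clean. Such a position gives a valuation satisfying $\theta$. Conversely, a satisfying valuation gives such a model: encode it at position $0$, put $\mu$ everywhere, and add nothing else.
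\end{IEEEproof}

\subsection{\textbf{Unmixed fragments and temporal height one}}

\begin{theorem}\label{thm:ptime}
$\CON(\THT^0_m(O))$ is in \PTIME if $O$ is not mixed or $m\le1$.
\end{theorem}
\begin{IEEEproof}
In these fragments, every formula with a model is consistent. For $O\subseteq\{\X,\G,\Ro\}$ and for $m\le1$, this is Proposition~\ref{prop:known}(2). For $O\subseteq\{\X,\F,\Uo\}$, the finite witness property gives a model with finitely many occurrences, and Lemma~\ref{lem:critical} applies. By monotonicity, a positive formula has a model iff $P^\omega$ is one, and this can be checked in polynomial time.
\end{IEEEproof}

\section{Minimal \LTL satisfiability with one proposition}

It remains to prove the statement of Theorem~\ref{thm:main} about a single proposition. Block codes are a standard way to reduce the number of propositions~\cite{DS02}. Here we must enforce the code without negation, and we do so with Lemma~\ref{lem:exclude}.

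\begin{theorem}\label{thm:one}
Let $O$ be mixed, with $\X\in O$. Given $\varphi\in\THT^0(O)$, one can construct in polynomial time a formula $\psi\in\THT^0(O)$ with a single proposition $q$ that is consistent iff $\varphi$ is.
\end{theorem}
\begin{IEEEproof}
Let $P=\{p_1,\dots,p_n\}$ and $L=2n+3$. We write the letters $\{q\}$ and $\emptyset$ as $1$ and $0$. Encode a letter $A\subseteq P$ by the block
\[
1\,1\,0\;b_1\,0\;b_2\,0\cdots b_n\,0
\]
of length $L$, where $b_j=1$ iff $p_j\in A$. The \emph{code} of a word is the concatenation of the blocks of its letters. Coding preserves and reflects $\sqsubseteq$. Put
\begin{gather*}
\sigma=q\wedge\X q,\qquad \nu=\bigvee_{j=1}^{L-1}\X^j\sigma,\qquad \nm{any}=\bigvee_{j=0}^{L}\X^jq,\\
\nm{junk}=\sigma\wedge\Bigl(\nu\vee\bigvee_{j=1}^{n+1}\X^{2j}q\Bigr).
\end{gather*}
In a code, $\sigma$ holds exactly at the multiples of $L$, and $\nu$ holds exactly at the other positions.

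A word is a code iff it satisfies $\sigma\wedge\G(\sigma\vee\nu)$ and falsifies $\F\,\nm{junk}$. Every code clearly has these properties. Conversely, suppose that a word has them and that $\sigma$ holds at $iL$. As $\nm{junk}$ is false there, the required zeros of this block are present, and $\sigma$ fails on $[iL+1,iL+L-1]$. Since $\sigma\vee\nu$ holds at $iL+1$, the formula $\sigma$ holds at $(i+1)L$. By induction, the word is a code.

Define a translation $\xi\mapsto\xi^*$ that commutes with $\bot$, $\wedge$ and $\vee$ by
\begin{align*}
p_j^*&=\X^{2j+1}q, & (\X\xi)^*&=\X^L\xi^*,\\
(\F\xi)^*&=\F(\sigma\wedge\xi^*), & (\G\xi)^*&=\G(\nu\vee\xi^*),
\end{align*}
and
\begin{align*}
(\xi\U\eta)^*&=(\nu\vee\xi^*)\U(\sigma\wedge\eta^*),\\
(\xi\R\eta)^*&=(\sigma\wedge\xi^*)\R(\nu\vee\eta^*).
\end{align*}
By induction, $\xi$ holds at position $i$ of a word iff $\xi^*$ holds at position $iL$ of its code. Let
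\begin{align*}
\chi&=\sigma\wedge\G(\sigma\vee\nu)\wedge\varphi^*,\\
\rho&=\G\,\nm{any}\wedge\F\G(\sigma\vee\nu),\\
\psi&=\chi\vee(\F\,\nm{junk}\wedge\rho).
\end{align*}

We check the assumptions of Lemma~\ref{lem:exclude}. Clearly $\chi$ implies $\rho$. Take a model of $\rho$ in which $\sigma\vee\nu$ holds from $N$ on. Every interval $[x,x+L]$ with $x\ge N$ contains two occurrences of $q$. So each of the infinitely many occurrences at positions from $N+L$ on is spare for $\rho$.

Thus the minimal models of $\psi$ are the minimal models of $\chi$ that falsify $\F\,\nm{junk}$. The models of $\chi$ that falsify $\F\,\nm{junk}$ are the codes of the models of $\varphi$, and every model of $\chi$ below such a code also falsifies $\F\,\nm{junk}$. Hence the minimal models of $\psi$ are precisely the codes of the minimal models of $\varphi$.

Finally, we remove the modalities that are not in $O$. If $\F\notin O$, then $\Uo\in O$, and we replace each $\F\xi$ by $\nm{any}\U\xi$. This preserves the models, since both disjuncts of $\psi$ have an $\F$-free conjunct that makes $\nm{any}$ true everywhere. If $\G\notin O$, then $\Ro\in O$, and we replace each $\G\xi$ by $\bot\R\xi$.
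\end{IEEEproof}

This completes the proof of Theorem~\ref{thm:main}. Bozzelli and Pearce proved that the existence of a minimal \LTL model is \EXPSPACE-complete, using implications and an unbounded number of propositions \cite[Theorem~V.1]{BP15}. Neither is needed.

\begin{corollary}
Deciding whether a positive \LTL formula with one proposition has a minimal model is \EXPSPACE-complete. It is \NEXPTIME-complete if the modalities are restricted to $\X$, $\F$ and $\G$.
\end{corollary}

\section{Conclusion}

The \EXPSPACE-hardness of \TEL consistency does not depend on default negation, or on implication of any kind. It already arises from minimising monotone formulas over infinite words. Table~\ref{table} locates the boundary. If $\NEXPTIME\ne\EXPSPACE$, then $\CON(\THT^k_m(O))$ is \EXPSPACE-hard exactly when $m\ge2$ and one of the following holds:
\begin{itemize}
\item $k=0$, and $O$ is mixed and contains $\Uo$ or $\Ro$;
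\item $k=1$ and $O$ is mixed;
\item $k\ge2$ and $O\not\subseteq\{\X,\F\}$.
\end{itemize}

Our restrictions to temporal height two and to one proposition cannot be combined. When both parameters are bounded, there are finitely many positive formulas up to equivalence, and the class of a given formula can be computed bottom-up in polynomial time. We have not determined the complexity of the mixed fragments without $\X$ when the number of propositions is fixed and the temporal height is unbounded.

\appendix[The columns $k\ge1$ of Table~\ref{table}]

Besides Proposition~\ref{prop:known}, we use the following published results.
\begin{enumerate}
\item[(i)] Consistency is \EXPSPACE-hard for $\THT^1_2(\F,\G)$, $\THT^2_2(\G)$ and $\THT^2_2(\Uo)$ \cite[Theorem~III.1]{BP15}.
\item[(ii)] Consistency is in \NEXPTIME for $\THT_1$. It is \NEXPTIME-hard for $\THT^2_1(\F,\G)$, $\THT^2_1(\Uo)$ and $\THT^2_1(\Ro)$ \cite[Theorems~III.2 and~III.3]{BP15}.
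\item[(iii)] Consistency is in $\Sigma^p_2$ for $\THT_1(\X,\G)$ and $\THT(\X,\F)$ \cite[Theorem~IV.2 and Corollary~IV.2]{BP15}. It is $\Sigma^p_2$-hard for disjunctive logic programs, and hence for $\THT^2_0$~\cite{EG95,Pearce06}.
\item[(iv)] A consistent formula of $\THT(\X,\F)$ has an equilibrium model that is empty beyond a polynomially bounded position \cite[Proposition~IV.1]{BP15}.
\item[(v)] \LTL satisfiability is in \PSPACE. It is in \NP for formulas with modalities $\F$ and $\G$ only~\cite{SC85}, and for formulas of temporal height at most one~\cite{DS02}.
\end{enumerate}

\paragraph*{The column $k\ge2$}
This follows from (i)--(iii), Proposition~\ref{prop:known}(1), and $\G\xi\equiv\bot\R\xi$.

\paragraph*{The column $k=1$}
The \EXPSPACE entries follow from (i), Theorem~\ref{thm:expspace} and Proposition~\ref{prop:known}(1). A Boolean formula in conjunctive normal form belongs to $\THT^1_0$, so every entry is \NP-hard by Proposition~\ref{prop:known}(2).

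Membership in \NP for $m\le1$ and for $O=\{\G\}$ follows from Proposition~\ref{prop:known}(2) and (v). For $O\subseteq\{\X,\F\}$, by Proposition~\ref{prop:known}(3) and (iv), it suffices to guess a model that is empty beyond a polynomially bounded position. Membership in \PSPACE for unmixed $O$ follows from Proposition~\ref{prop:known}(2,3) and (v).

Each remaining unmixed set contains $\{\X,\G\}$, $\{\Ro\}$ or $\{\Uo\}$. We verify \PSPACE-hardness for these sets at temporal height two, by a routine reduction in the style of~\cite{SC85,DS02}.

Take a deterministic polynomial-space machine, with configurations $C_t$ and local rule $\delta$ as in the proof of Theorem~\ref{thm:expspace}. Use a proposition $a_{c,\gamma}$ for each cell $c$ and symbol $\gamma$, and two clock propositions $o_0$ and $o_1$. Let $Z(\xi,\eta)$ stand for $\X\eta$, $\xi\W\eta$ or $\xi\U\eta$, according to the fragment. We use the following formulas:
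\begin{itemize}
\item $\nm{start}=o_0\wedge\bigwedge_c a_{c,C_0(c)}$;
\item $\nm{excl}$ is the conjunction of $\neg(o_0\wedge o_1)$ and all $\neg(a_{c,\gamma}\wedge a_{c,\gamma'})$ with $\gamma\ne\gamma'$;
\item $\nm{yes}$ is the disjunction of all $a_{c,\gamma}$ with $\gamma$ accepting;
\item $\nm{no}$ is the conjunction, over all $c$, of the disjunction of the $a_{c,\gamma}$ with $\gamma$ not accepting;
\item $\nm{rules}$ is the conjunction of all the implications
\begin{multline*}
(o_\kappa\wedge a_{c-1,\gamma_1}\wedge a_{c,\gamma_2}\wedge a_{c+1,\gamma_3})\rightarrow{}\\
Z(o_\kappa\wedge a_{c,\gamma_2},\ o_{1-\kappa}\wedge a_{c,\delta(\gamma_1,\gamma_2,\gamma_3)}).
\end{multline*}
\end{itemize}
For $\{\X,\G\}$ and $\{\Ro\}$, take
\[
\nm{start}\wedge\G(\nm{excl}\wedge\nm{rules})\wedge\neg\G\,\nm{no}.
\]
For $\{\Uo\}$, take
\[
\nm{start}\wedge\bigl((\nm{excl}\wedge\nm{rules})\U(\nm{excl}\wedge\nm{yes})\bigr).
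\]
These formulas have implication height one and temporal height two.

Suppose that position $x$ carries $o_\kappa$ and $C_t$ and satisfies $\nm{excl}\wedge\nm{rules}$, and that $x+1$ satisfies $\nm{excl}$. Then $x+1$ carries either $o_\kappa$ and $C_t$, or $o_{1-\kappa}$ and $C_{t+1}$. By induction, every position of a model carries a configuration of the run; in the last case, this holds up to and including the witness of the outer until. So a model exists only if the machine accepts.

Conversely, an accepting run with an alternating clock is a model. In the last case, it remains a model when it is emptied after the first accepting configuration. By Proposition~\ref{prop:known}(2,3), each formula is consistent iff the machine accepts.

\end{document}
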